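\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{OpenProblem}[theorem]{Open problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\tr}{tr}
\def\E{\mathcal E}
\def\R{\mathcal R}
\def\Hess{\mathcal H}
\def\SG{\mathfrak S}
\def\<{\langle}
\def\>{\rangle}

\title[Jack polynomials as weighted Young symmetrizers]
{Jack polynomials as weighted Young symmetrizers:\\
Hanlon's conjecture for rectangles\\ with arbitrary first row and column}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1988, Hanlon conjectured that the Jack polynomial $J_\lambda$ is obtained
from the Young symmetrizer of $\lambda$ by attaching one power of $\alpha$ to
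each of its terms. We prove this for all rectangular diagrams, for all
rectangles whose first row and first column are lengthened arbitrarily, and for
two related families. The proof combines a new power-sum formula for Jack
polynomials with a recoloring injection. The conjecture remains open for
general diagrams.
\end{abstract}

\maketitle

\section{Introduction}

Let $R_\lambda$ and $C_\lambda$ be the groups of permutations of the cells of a
Young diagram $\lambda$ which preserve its rows and its columns, respectively.
Write $p_\pi$ for the power-sum symmetric function indexed by the cycle type of
a permutation $\pi$. We study the following question, to which P.~Hanlon
\cite{H} conjectured a positive answer.
\begin{quote}
Is there a function $f:C_\lambda\times R_\lambda\to\{0,1,2,\dots\}$ such that
the Jack polynomial $J_\lambda=J_\lambda^{(\alpha)}$ is given by
\begin{equation}\label{EqHanlon}
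J_\lambda=\sum_{\gamma\in C_\lambda,\ \sigma\in R_\lambda}
\alpha^{f(\gamma,\sigma)}\sgn(\gamma)\,p_{\gamma\sigma}\ ?
\end{equation}
\end{quote}

\subsection{Motivation: graphs embedded in Young diagrams}

For $\alpha=1$, Equation \eqref{EqHanlon} is Young's formula for the irreducible
characters of the symmetric group. A pair $(\gamma,\sigma)$ is a bipartite map
whose edges are placed \emph{bijectively} on the cells of $\lambda$. If edges
are allowed to share a cell, the additional terms cancel, and one obtains the
Stanley--F\'eray formula \cite{FS}. That formula expands characters in the
functions $N_G$ which count embeddings of bipartite graphs. Aval, F\'eray,
Novelli and Thibon \cite{AFNT} showed that the $N_G$ are quasi-symmetric
functions on Young diagrams.

Either formula can be deformed to Jack polynomials, and the two problems are
then no longer equivalent. The non-bijective one was solved by Ben Dali and
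Do\l\k{e}ga \cite{BD}, who describe their theorem as a non-bijective version of
Hanlon's conjecture. Their sum runs over maps on all surfaces, orientable or
not. Equation \eqref{EqHanlon} allows no term beyond those present for
$\alpha=1$.

\subsection{Solution for nearly rectangular diagrams}

Call a Young diagram \emph{nearly rectangular} if all its columns, with at most
one exception, have the same length.

\begin{theorem}\label{ThmMain}
Suppose that deleting the first row of $\lambda$, or of its conjugate
$\lambda'$, leaves a nearly rectangular diagram. Then Hanlon's conjecture holds
for $\lambda$. Explicitly, it holds for all partitions of the forms
\[(a,L^m,1^c),\qquad (a,L^m,(L-1)^c),\qquad (L^m,b,1^c),\]
and in particular for all rectangles.
\end{theorem}

The first ingredient is an exact formula. Let $\nu$ be nearly rectangular, with
$L$ columns. Move its exceptional column, if any, to the first place. This
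gives a set $D$ of cells $(i,j)$ whose column $1$ occupies rows $1,\dots,h$ and
whose columns $2,\dots,L$ occupy rows $1,\dots,m$. Let $\Hess_D\subseteq R_D$
be the set of permutations all of whose cycles have the form
\[(i,j)\mapsto(i,j+1)\mapsto\cdots\mapsto(i,j')\mapsto(i,j),\qquad j\le j'.\]
For $\sigma\in\Hess_D$, let $k_j=k_j(\sigma)$ be the number of rows $i$ such that
$\sigma(i,j)=(i,j+1)$.

\begin{theorem}\label{ThmFormula}
With this notation,
\[J_\nu=\sum_{\sigma\in\Hess_D}\ \prod_{j=1}^{L-1}
\binom{\alpha(L-j)+k_j-1}{k_j}
\sum_{\gamma\in C_D}\sgn(\gamma)\,p_{\gamma\sigma}.\]
\end{theorem}

This formula uses few row permutations, each with a large multiplicity. The
second ingredient, Lemma \ref{LemRecolor}, spreads these multiplicities over
$C_D\times R_D$ without changing cycle types. The third, Proposition
\ref{PropRow}, adds a first row of any length.

\subsection{Earlier work}

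Hanlon \cite{H} treated diagrams with two columns. To our knowledge, Theorem
\ref{ThmMain} gives the first cases of the conjecture with an arbitrarily large
Durfee square. For the non-bijective problem, rectangles were treated by
Stanley \cite{St} when $\alpha=1$ and by Ben Dali \cite{B} for all $\alpha$.
Haglund and Wilson \cite{HW} gave a power-sum expansion of every $J_\lambda$.
Its weights are products of deformed hook lengths, and its terms are not those
of Young's formula.

We derive Theorem \ref{ThmFormula} from the formula of Knop and Sahi \cite{KS}.
Its form was suggested by the tridiagonal matrix models of Dumitriu and Edelman
\cite{DE}. Proposition \ref{PropRow} is a creation formula in the spirit of
\cite{LV,BD}. Exchanging two colors along an alternating path is a classical
device going back to Kempe; see \cite{FK} for its use with Schur functions.

\section{Definitions and notations}

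\subsection{Jack polynomials}

We follow \cite[Chapter VI]{M} and number rows starting from the longest one.
If $|\lambda|=n$, the coefficient of $p_1^n$ in $J_\lambda$ is $1$, so that the
coefficient of $x_1\cdots x_n$ is $n!$. The monic multiple of $J_\lambda$ is
denoted by $P_\lambda$. We use the following known facts.

\begin{itemize}
\item[(J1)] Duality \cite[VI.10]{M}:
$[p_\mu]J^{(\alpha)}_{\lambda'}=(-\alpha)^{n-\ell(\mu)}[p_\mu]J^{(1/\alpha)}_\lambda$.

\item[(J2)] The dual Cauchy identity \cite[VI.5]{M}:
\[\prod_{i,j}(1+x_iu_j)=\sum_\lambda P_\lambda^{(\alpha)}(x)P_{\lambda'}^{(1/\alpha)}(u).\]

\item[(J3)] In $N$ variables, if $\lambda\subseteq(L^N)$ and
$\tilde\lambda_i=L-\lambda_{N+1-i}$, then
\[P_\lambda(x_1,\dots,x_N)=(x_1\cdots x_N)^L\,P_{\tilde\lambda}(x_1^{-1},\dots,x_N^{-1}).\]
This follows from triangularity and orthogonality on the torus \cite[VI.10]{M}.

\item[(J4)] The Knop--Sahi formula \cite[Theorem 5.1]{KS}. A filling $T$ of
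$\lambda$ by positive integers is \emph{admissible} if the entries of each
column are distinct and $T(i,j+1)\neq T(i',j)$ whenever $i'<i$. The cell
$s=(i,j+1)$ is \emph{critical} if $T(i,j+1)=T(i,j)$. Then
\[J_\lambda=\sum_{T\text{ admissible}}\ \prod_{s}x_{T(s)}
\prod_{s\text{ critical}}\big(\alpha(\mathrm{arm}(s)+1)+\mathrm{leg}(s)+1\big).\]

\item[(J5)] Let $\alpha>0$ and let $s_{jk}$ exchange $u_j$ and $u_k$. The Dunkl
operators
\[\nabla_j=\frac{\partial}{\partial u_j}+\alpha\sum_{k\neq j}\frac{1-s_{jk}}{u_j-u_k}
\qquad(1\le j\le a)\]
commute, and $[F,G]=\big(F(\nabla)G\big)(0)$ is a scalar product on
$\mathbb R[u_1,\dots,u_a]$. The polynomials $P^{(1/\alpha)}_\kappa(u)$ with
$\ell(\kappa)\le a$ are orthogonal for it \cite{BF,DX}.
\end{itemize}

\subsection{The conjecture as an inequality}

For $F=\sum c_{\mu,d}\,\alpha^dp_\mu$ with rational coefficients, set
$\|F\|=\sum|c_{\mu,d}|\,p_\mu$. Inequalities between symmetric functions are
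meant coefficientwise in the basis $(p_\mu)$. Put
\[Y_\lambda=\sum_{\gamma\in C_\lambda,\ \sigma\in R_\lambda}p_{\gamma\sigma}.\]
This sum does not change when the rows or the columns of $\lambda$ are
reordered.

\begin{lemma}\label{LemReduction}
If $\|J_\lambda\|\le Y_\lambda$, then Hanlon's conjecture holds for $\lambda$ and
for $\lambda'$.
\end{lemma}

\begin{proof}
In (J4), give the weight zero to fillings that are not admissible. The weight
of $T$ is then a polynomial over $\mathbb Z[\alpha]$ in the indicators of the
equalities $T(s)=T(s')$. Summing $\prod_sx_{T(s)}$ over the fillings which
satisfy a given set of such equalities yields some $p_\mu$. Hence
$\theta_\mu=[p_\mu]J_\lambda$ lies in $\mathbb Z[\alpha]$.

Fix $\mu$. Let $n_+$ and $n_-$ count the pairs with $\gamma\sigma$ of type $\mu$
and $\gamma$ even and odd, respectively. Let $t_+$ and $-t_-$ be the sums of the
positive and of the negative coefficients of $\theta_\mu$. Young's formula gives
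$t_+-t_-=n_+-n_-$, and the hypothesis gives $t_++t_-\le n_++n_-$. Thus
$n_+-t_+=n_--t_-\ge0$. Use $t_+$ even pairs and $t_-$ odd pairs to write down the
monomials of $\theta_\mu$. Set $f=0$ on the remaining pairs, which then cancel.

Finally, $\|J_{\lambda'}\|=\|J_\lambda\|$ by (J1), and $Y_{\lambda'}=Y_\lambda$.
\end{proof}

\subsection{Directed graphs and routings}

Let $U=(U_{jk})$ be a square matrix of commuting variables. We regard a monomial
$M$ in these variables as a directed graph, with one arrow of tail $j$ and head
$k$ for each factor $U_{jk}$. Parallel arrows are distinguishable. A
\emph{routing} of $M$ is a permutation $\pi$ of the arrows such that the head of
$e$ is the tail of $\pi(e)$, for every arrow $e$. Define
\[\<M\>=\sum_{\pi}p_\pi,\qquad \<M\>^-=\sum_\pi\sgn(\pi)\,p_\pi,\]
where $\pi$ runs over the routings, and extend both brackets linearly. Consider
the series
\[\E(U)=\prod_{i\ge1}\det(1+x_iU)
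=\exp\sum_{r\ge1}\frac{(-1)^{r-1}}{r}\,p_r\tr U^r,\]
and let $\partial_M$ be the product of the derivatives $\partial/\partial U_{jk}$
over the arrows of $M$. The exponential form shows that
\begin{equation}\label{EqDerivative}
\<M\>^-=(\partial_M\E)(0).
\end{equation}

Let $\sigma$ be a row permutation of a set $D$ of cells. For each cell $s$, draw
an arrow from the column of $s$ to the column of $\sigma(s)$, and call the
resulting monomial $M_\sigma$. If arrows are identified with cells, the routings
of $M_\sigma$ are exactly the products $\gamma\sigma$ with $\gamma\in C_D$.
Therefore
\begin{equation}\label{EqRoutings}
\sum_{\gamma\in C_D}p_{\gamma\sigma}=\<M_\sigma\>,\qquad
\sum_{\gamma\in C_D}\sgn(\gamma)\,p_{\gamma\sigma}=\sgn(\sigma)\<M_\sigma\>^-.
\end{equation}
For two sets $T$ and $H$ of the same size, let $\per(T,H)$ be the sum of
$\prod_{j\in T}U_{j\beta(j)}$ over all bijections $\beta:T\to H$. Write $\per_a$
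when $T=H=\{1,\dots,a\}$. If $D$ is obtained by reordering the columns of
$\lambda$, and $D_i$ is the set of columns met by its $i$-th row, then
\begin{equation}\label{EqPermanents}
Y_\lambda=\Big\<\prod_i\per(D_i,D_i)\Big\>.
\end{equation}

\section{A new formula for nearly rectangular diagrams}

In this section we prove Theorem \ref{ThmFormula}. For $L=1$ it reads
$J_{(1^h)}=h!\,e_h$, so we assume $L\ge2$.

\subsection{Forgetting the order inside the columns}

Write $z^{\overline k}$ and $z^{\underline k}$ for rising and falling
factorials. For $0\le n\le g$, set
\begin{equation}\label{EqW}
W(n;z,g)=\prod_{r=g-n+1}^{g}\Big(1+\frac zr\Big)
=\sum_{k=0}^n\binom nk\frac{z^{\overline k}}{g^{\underline k}}.
\end{equation}
The second equality is the Chu--Vandermonde identity. Put $z_j=\alpha(L-j)$,
$g_1=\max(h,m)$, and $g_j=m$ for $j\ge2$. For a finite set $A$ of positive
integers, let $x^A=\prod_{i\in A}x_i$.

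\begin{lemma}\label{LemSets}
One has
\[J_\nu=h!\,m!^{L-1}\sum_{A_1,\dots,A_L}x^{A_1}\cdots x^{A_L}
\prod_{j=1}^{L-1}W\big(|A_j\cap A_{j+1}|;z_j,g_j\big),\]
where the sum runs over sets with $|A_1|=h$ and $|A_2|=\dots=|A_L|=m$.
\end{lemma}

\begin{proof}
Suppose first that $h\ge m$, so that $D=\nu$. In (J4), let $A_j$ be the set of
entries of column $j$. A critical cell $(i,j+1)$ has weight $z_j+m-i+1$.

Fix the filling of column $j$ and the set $A_{j+1}$. We sum over the admissible
ways of writing $A_{j+1}$ in column $j+1$. Place the elements of
$A_j\cap A_{j+1}$ first, in the order of their rows in column $j$. Suppose that
$t$ of them have been placed, and that the next one comes from row $i$. It must
go to a row of index at most $i$, and the previous ones occupy rows of index less
than $i$. If $i\le m$, the total weight of its possible positions is
\[(i-1-t)+(z_j+m-i+1)=z_j+m-t.\]
If $i>m$, it is $m-t$. The other elements of $A_{j+1}$ are placed freely. The sum
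is therefore $m!\,W(n';z_j,m)$, where $n'$ is the number of elements of $A_{j+1}$
in the first $m$ rows of column $j$.

For $j\ge2$ we have $n'=|A_j\cap A_{j+1}|$, whatever the order of column $j$. We
can thus sum successively over the orders of columns $L,L-1,\dots,2$. For $j=1$,
put $n=|A_1\cap A_2|$. The mean of $\binom{n'}k$ over the $h!$ orders of the
first column is $\binom nk m^{\underline k}/h^{\underline k}$. By \eqref{EqW},
the mean of $W(n';z_1,m)$ is $W(n;z_1,h)$. This settles the case $h\ge m$.

Suppose now that $h<m$, and work in $N\ge|\nu|$ variables. The diagram
$\tilde\nu$ of (J3) has one column of length $N-h$ and $L-1$ columns of length
$N-m$, so the first case applies to it. Write its sets $\tilde A_j$ as the
complements in $\{1,\dots,N\}$ of sets $A_j$, and denote its parameters by
$\tilde g_j$. For every $j$,
\[\tilde g_j-|\tilde A_j\cap\tilde A_{j+1}|=g_j-|A_j\cap A_{j+1}|.\]
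By the product form in \eqref{EqW}, the corresponding factors $W$ have a ratio
which does not depend on the sets. Hence (J3) gives the desired formula up to a
constant. On both sides the coefficient of $x_1\cdots x_{|\nu|}$ is $|\nu|!$, so
the constant is $1$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmFormula}}

Let $\sigma\in\Hess_D$, and apply \eqref{EqDerivative} to the product form of
$\E$. Then $\<M_\sigma\>^-$ is a sum over the labelings of the arrows by positive
integers in which the arrows of each label form vertex-disjoint simple cycles.
A cycle of length $l$ and label $i$ contributes $(-1)^{l-1}x_i^l$.

Each arrow of $M_\sigma$ is either a \emph{step} $j\to j+1$ or a \emph{return}
$j'\to j$ with $j\le j'$. A simple cycle must climb from its least to its
greatest vertex by steps. It is therefore supported on an interval and contains
exactly one return. In particular, every labeling has sign
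$(-1)^{\sum k_j}=\sgn(\sigma)$. By \eqref{EqRoutings},
$\sum_\gamma\sgn(\gamma)p_{\gamma\sigma}$ is the generating function of the
labelings without signs.

Given a labeling, let $A_j$ be the set of labels of the cycles through $j$. Let
$K_j\subseteq A_j\cap A_{j+1}$ be the set of labels of the steps $j\to j+1$, so
that $|K_j|=k_j$. Conversely, any such sets describe a collection of labeled
interval cycles. Fix them, and let us count the pairs formed by a permutation
$\sigma\in\Hess_D$ and a labeling which produce this collection.

The steps of $\sigma$ can be labeled in $\prod_jk_j!$ ways. Labeling the returns
amounts to matching the cycles of $\sigma$ with the labeled cycles on the same
intervals. So choosing $\sigma$ together with the labels of its returns amounts
to assigning the labeled intervals to rows, in such a way that they tile $D$.

We do this from left to right, and put $r=\min(h,m)$. Among the $h$ intervals
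which start in column $1$, the $k_1$ which reach column $2$ must lie in the first
$r$ rows. This gives $r^{\underline{k_1}}(h-k_1)!$ choices. For $j\ge1$, the
$m-k_j$ intervals which start in column $j+1$ fill the $m-k_j$ free cells of that
column in any order. Since $\{r,g_1\}=\{h,m\}$, the number of pairs is
\[r^{\underline{k_1}}(h-k_1)!\prod_{j=1}^{L-1}k_j!\,(m-k_j)!
=h!\,m!^{L-1}\prod_{j=1}^{L-1}\frac{k_j!}{g_j^{\underline{k_j}}}.\]
Multiply by the weight $\prod_jz_j^{\overline{k_j}}/k_j!$ of Theorem
\ref{ThmFormula}, and sum over the subsets $K_j$. By \eqref{EqW}, we obtain the
summand of Lemma \ref{LemSets}. \qed

\begin{example}
For $\nu=(2,2)$, the four elements of $\Hess_D$ give
\[J_{22}=(p_1^2-p_2)^2+2\alpha\,(p_2p_1^2-2p_3p_1+p_4)
+\binom{\alpha+1}2(2p_2^2-2p_4).\]
\end{example}

\section{Adding a row}

For $\tau\in\SG_a$, write $M_\tau=\prod_jU_{j\tau(j)}$. If $\pi$ is a routing of
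a product $MM_\tau$, let $c(\pi)$ be the number of its cycles which contain an
arrow of $M_\tau$.

\begin{proposition}\label{PropRow}
Let $\nu$ be any partition and let $a\ge\nu_1$. Suppose that
$J_\nu=\sum_Mw_M\<M\>^-$, where the $M$ are monomials on the vertices
$1,\dots,a$ and $w_M\in\mathbb Q[\alpha]$. Then
\[J_{(a,\nu)}=\sum_Mw_M\sum_{\tau\in\SG_a}\sgn(\tau)
\sum_{\pi\text{ routing of }MM_\tau}\sgn(\pi)\,\alpha^{a-c(\pi)}p_\pi.\]
\end{proposition}

\begin{proof}
Both sides are polynomial in $\alpha$, so we may assume $\alpha>0$. Put
$\Pi=\prod_i\prod_{j\le a}(1+x_iu_j)$. Multiplication by $u_1\cdots u_a$ sends
$P^{(1/\alpha)}_\kappa(u)$ to $P^{(1/\alpha)}_{\kappa+1^a}(u)$. By (J5), its
adjoint $\nabla_1\cdots\nabla_a$ sends $P^{(1/\alpha)}_{\kappa+1^a}$ to a
multiple of $P^{(1/\alpha)}_\kappa$, and it annihilates $P^{(1/\alpha)}_\kappa$
when $\kappa_a=0$. In view of (J2), there is a linear map $\R$, acting in the
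variables $x$, such that
\[\R\,\Pi=\nabla_1\cdots\nabla_a\Pi\]
and such that $\R J_\eta$ is a multiple of $J_{(a,\eta)}$ whenever $\eta_1\le a$.

Set $y_i(u)=x_i/(1+x_iu)$. We claim that, for $r\le a$,
\begin{equation}\label{EqDunkl}
\nabla_r\cdots\nabla_1\Pi=\Pi\sum_{\rho\in\SG_r}\alpha^{r-\cyc(\rho)}
\sum_{\mathbf i}\ \prod_{j=1}^ry_{i_j}(u_j).
\end{equation}
Here $\cyc(\rho)$ is the number of cycles of $\rho$, and
$\mathbf i=(i_1,\dots,i_r)$ runs over the sequences which are constant on these
cycles. Indeed, apply $\nabla_{r+1}$ to the right-hand side. The derivative adds
$r+1$ to $\rho$ as a fixed point. The divided differences with $k>r+1$ vanish.
The one with $k\le r$ inserts $r+1$ after $k$ in its cycle, with a factor
$\alpha$, because
\[\frac{y_i(u_k)-y_i(u_{r+1})}{u_{r+1}-u_k}=y_i(u_k)\,y_i(u_{r+1}).\]
This proves \eqref{EqDunkl} by induction.

Take $r=a$, and let $U$ be a matrix with eigenvalues $u_1,\dots,u_a$, so that
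$\Pi=\E(U)$. The total coefficient $\xi(\mathbf i)$ of $\prod_jy_{i_j}(u_j)$ in
\eqref{EqDunkl} is symmetric in $i_1,\dots,i_a$. The double sum is therefore the
image of
\[\prod_{j=1}^a\sum_it_i\,y_i(u_j)=\det\Big(\sum_it_i\,y_i(U)\Big)\]
under the linear substitution $t_{i_1}\cdots t_{i_a}\mapsto\xi(\mathbf i)$.
Expanding the determinant gives
\begin{equation}\label{EqRE}
\R\,\E(U)=\E(U)\sum_{\rho,\beta\in\SG_a}\sgn(\beta)\,\alpha^{a-\cyc(\rho)}
\sum_{\mathbf i}\ \prod_{j=1}^ay_{i_j}(U)_{j\beta(j)}.
\end{equation}
The entry $y_i(U)_{jk}$ is the generating function of the walks from $j$ to $k$,
where a walk with $l$ arrows has weight $(-1)^lx_i^{l+1}$.

Apply $\partial_M$ to \eqref{EqRE} and set $U=0$. A term of the result consists
of $\rho$ and $\beta$, of $a$ walks using disjoint sets of arrows of $M$, the
$j$-th going from $j$ to $\beta(j)$, and of a routing $\pi_0$ of the unused
arrows. Join the end of the $j$-th walk to the start of the $\rho(j)$-th by a new
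arrow $\beta(j)\to\rho(j)$. The new arrows form $M_\tau$ with
$\tau=\rho\beta^{-1}$, and we obtain a routing $\pi$ of $MM_\tau$. Every pair
$(\tau,\pi)$ arises exactly once, since the walks are recovered by cutting $\pi$
at the new arrows.

We have $c(\pi)=\cyc(\rho)$, and the sum over $\mathbf i$ completes $p_{\pi_0}$
to $p_\pi$. If the walks have $l$ arrows in total, the sign of the term is
\[\sgn(\beta)(-1)^l\sgn(\pi_0)=\sgn(\beta)\sgn(\rho)\sgn(\pi)=\sgn(\tau)\sgn(\pi).\]
The right-hand side of the proposition is thus $\R J_\nu$, which is a multiple of
$J_{(a,\nu)}$. Its coefficient of $p_1^{|\nu|+a}$ comes from the terms where
$\tau$ and $\pi$ are identities. It therefore equals $[p_1^{|\nu|}]J_\nu=1$, and
the multiple is $J_{(a,\nu)}$ itself.
\end{proof}

\section{Back to Young symmetrizers}

\subsection{Recoloring along alternating paths}

In the next lemma, $k$ arrows leave a vertex $u$ and enter a set $V$. The lemma
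says that the unsigned count is smallest when they all enter the same vertex.

\begin{lemma}\label{LemRecolor}
Let $V$ be a set of $q$ vertices, with $v\in V$ and $u\notin V$. Let $G$ be a
monomial none of whose arrows has an end in $V$. For $1\le i\le r$, let $T_i$ and
$H_i$ be sets containing $V$, with $|H_i|=|T_i|+1$ for $i\le k$ and $|H_i|=|T_i|$
for $i>k$. For $\kappa,\eta\in V^k$, put
\[Z(\kappa,\eta)=\Big\<G\prod_{i\le k}U_{u\kappa_i}\per(T_i,H_i\setminus\{\eta_i\})
\prod_{i>k}\per(T_i,H_i)\Big\>.\]
Then, with $\mathbf v=(v,\dots,v)$,
\[\sum_{\eta\in V^k}Z(\eta,\eta)\ \ge\ \binom{q+k-1}k\,Z(\mathbf v,\mathbf v).\]
\end{lemma}

\begin{proof}
A graph has a routing only if each vertex has equal in-degree and out-degree.
So $Z(\kappa,\eta)=0$ unless $\eta$ is a rearrangement of $\kappa$, in which case
$Z(\kappa,\eta)=Z(\eta,\eta)$. There are $\binom{q+k-1}k$ classes of
rearrangements. It is therefore enough to prove that, for every $\kappa$,
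\begin{equation}\label{EqInjection}
\sum_\eta Z(\kappa,\eta)\ge Z(\mathbf v,\mathbf v).
\end{equation}

A term of $Z(\kappa,\eta)$ is a graph with a routing $\pi$. Its arrows are those
of $G$, the $k$ numbered \emph{legs} $u\to\kappa_i$, and those of the $r$
permanents, which we call \emph{rows}. For $i\le k$, we say that row $i$
\emph{misses} $\eta_i$. A \emph{corner} is a pair of consecutive arrows
$(e,\pi(e))$, and its \emph{color} is the vertex at which $e$ ends and $\pi(e)$
begins. We shall change the colors of some corners, keeping $\pi$ and the row of
each arrow fixed. This preserves $p_\pi$.

Let $w\in V\setminus\{v\}$. Consider a term in which no leg ends at $w$ and no row
misses $w$. Form a multigraph on the corners of colors $v$ and $w$. Two of them
are joined by a \emph{tail link} if they lie at the tails of two arrows of the
same row. They are joined by a \emph{head link} if they lie at the heads of two
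arrows of the same row. Linked corners have different colors.

Each of these corners has exactly one tail link, because $u\notin V$ and
$V\subseteq T_i$. It also has exactly one head link, except in two cases where it
has none:
\begin{itemize}
\item it lies at the head of a leg, and then its color is $v$;
\item it lies at the head of an arrow of a row missing $v$, and then its color
is $w$.
\end{itemize}
The component of the corner at the head of a leg $u\to v$ is therefore a path
whose links alternate, and which begins and ends with a tail link. This path has
an odd number of links, so its other end has color $w$. That end thus belongs to
a row missing $v$, and not to another leg.

Exchange the colors $v$ and $w$ along the path. The leg now ends at $w$, and the
row at the other end misses $w$ instead of $v$. All other sets of tails and of
heads are unchanged. The links are unchanged too, so the same operation undoes
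the exchange. Different legs have disjoint paths, hence any set of legs can be
moved from $v$ to $w$ simultaneously.

Now start from a term of $Z(\mathbf v,\mathbf v)$, and take the elements $w$ of
$V\setminus\{v\}$ in a fixed order. At stage $w$, no leg ends at $w$ and no row
misses $w$, so we can move to $w$ the legs $i$ with $\kappa_i=w$. We end with a
term of some $Z(\kappa,\eta)$ with the same cycle type. Since $\kappa$ is fixed,
the stages can be undone in reverse order. The map is therefore injective, which
proves \eqref{EqInjection}.
\end{proof}

\begin{proposition}\label{PropCount}
Let $\nu$, $D$ and $L$ be as in Theorem \ref{ThmFormula}, and let $a\ge L$. Then
\[Y_{(a,\nu)}\ \ge\ \sum_{\sigma\in\Hess_D}\ \prod_{j=1}^{L-1}
\binom{L-j+k_j-1}{k_j}\,\<M_\sigma\per_a\>.\]
\end{proposition}

\begin{proof}
By \eqref{EqPermanents}, $Y_{(a,\nu)}=\<\per_a\prod_i\per(D_i,D_i)\>$. We expand
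this expression in stages $j=1,\dots,L-1$. At stage $j$, put
$V=\{j+1,\dots,L\}$.

Before stage $j$, each term is the product of $\per_a$, of a monomial on the
vertices $1,\dots,j$, and of one factor
\[\per(\{j\}\cup V,\{t_i\}\cup V),\qquad t_i\le j,\]
for each row $i\le m$ of $D$. The only exception occurs for $j=1$ and $i>h$,
where the factor is $\per(V,V)$ and needs no expansion. Expanding the displayed
factor according to the arrow of tail $j$ gives
\[U_{jt_i}\per(V,V)+\sum_{w\in V}U_{jw}\per\big(V,\{t_i\}\cup V\setminus\{w\}\big).\]
Fix the set of rows for which the second summand is chosen, and let $k_j$ be its
size. Apply Lemma \ref{LemRecolor} with $u=j$ and $v=j+1$, counting $\per_a$
among the rows. We get a lower bound by keeping only $w=j+1$ in each chosen row
and multiplying by $\binom{L-j+k_j-1}{k_j}$. The resulting term has the form
required for stage $j+1$: the value $t_i$ is unchanged in the chosen rows, and it
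becomes $j+1$ in the others.

After the last stage, the factor of row $i$ is $U_{Lt_i}$. The successive choices
of rows specify a unique $\sigma\in\Hess_D$, and the term is $M_\sigma\per_a$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmMain}}

By Lemma \ref{LemReduction}, it suffices to prove that $\|J_\lambda\|\le
Y_\lambda$ for $\lambda=(a,\nu)$ with $\nu$ nearly rectangular. If $\nu$ is empty,
this follows from Proposition \ref{PropRow} with $M=1$.

Otherwise, Theorem \ref{ThmFormula} and \eqref{EqRoutings} give
\[J_\nu=\sum_{\sigma\in\Hess_D}\sgn(\sigma)\,b_\sigma(\alpha)\,\<M_\sigma\>^-,
\qquad b_\sigma(\alpha)=\prod_{j=1}^{L-1}
\frac{\big(\alpha(L-j)\big)^{\overline{k_j}}}{k_j!}.\]
Each polynomial $b_\sigma$ has nonnegative coefficients, whose sum is
$b_\sigma(1)$. In Proposition \ref{PropRow}, each routing of $M_\sigma M_\tau$
contributes $b_\sigma(\alpha)$ times a signed power of $\alpha$. Hence
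\[\|J_\lambda\|\ \le\ \sum_{\sigma\in\Hess_D}b_\sigma(1)\,\<M_\sigma\per_a\>
\ \le\ Y_\lambda,\]
where the second inequality is Proposition \ref{PropCount}. \qed

\section{Other diagrams}

Our argument does not reach all partitions, for two reasons. First, in Lemma
\ref{LemRecolor} every row must contain all of $V$, apart from the head that it
misses. In a general diagram, an alternating path may stop in a row containing
only one of its two colors. Second, Proposition \ref{PropRow} cannot be iterated
as it stands. Its hypothesis requires weights depending only on the graph $M$,
while the weights $\alpha^{a-c(\pi)}$ in its conclusion depend on the routing.

\begin{OpenProblem}
Does the inequality $\|J_\lambda\|\le Y_\lambda$ hold for every partition with two
distinct part sizes, and for every partition with three rows?
\end{OpenProblem}

\end{document}
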